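\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\df}[1]{\emph{#1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Compatible sequences without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'acs proved that two independent random 0-1 sequences, in which 1's have
density $p$, are compatible in Winkler's sense with positive probability
when $p<10^{-246}$.
We prove this for all $p\le 1/6$, by an argument that uses no hierarchy of
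scales, and show that it fails for $p\ge 0.367$.
We also characterize the threshold by crossings of finite strips.
When one sequence has density $1-\eps$, the critical density of the other
is of order $\eps/\log(1/\eps)$, and not of order $\eps$ as had been
expected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Say that two infinite 0-1 sequences are \df{compatible} if some 0's can be
deleted from each, leaving infinite sequences that have no 1 in a common
position.

\begin{example}
A sequence beginning with $\mathtt{01}$ is never compatible with one
beginning with $\mathtt{11}$.
The sequence $\mathtt{010101}\dots$ is compatible with itself: delete the
first 0 of one copy.
\end{example}

Let $X=(X(0),X(1),\dotsc)$ and $Y=(Y(0),Y(1),\dotsc)$ have mutually
independent letters, with $\Prob\{X(i)=1\}=p_0$ and $\Prob\{Y(i)=1\}=p_1$,
where $0<p_0,p_1<1$.
For $d=0,1$ we write
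\[
  q_d=1-p_d,\qquad r_d=p_d/q_d .
\]
The probability $\theta(p_0,p_1)$ that $X$ and $Y$ are compatible is
nonincreasing in each argument.
When $p_0=p_1=p$ we drop the indices, and we set
$p_c=\sup\{p:\theta(p)>0\}$.

Winkler asked whether $p_c>0$.
G\'acs~\cite{Gacs04} showed that it is, with the bound $p_c\ge 10^{-246}$.
Basu and Sly~\cite{BasuSly} later gave another proof, without a numerical
bound, and we know of no larger explicit value.
In the other direction, Winkler and Kesten showed $p_c<1/2$; the entropy
argument sketched in~\cite{Gacs04} leads to roughly $0.45$.
Tromp's simulations, reported in the same paper, point to a value near
$0.3$.
Our first two theorems give
\[
  1/6\le p_c<0.367 .
\]

\begin{theorem}[Main]\label{t.main}
If $p\le 1/6$ then $X$ and $Y$ are compatible with probability at least
$7/8$.
\end{theorem}

\begin{theorem}\label{t.upper}
The probability $\theta(p)$ is at most the percolation probability of
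independent oriented bond percolation on $\ZZ_+^2$ with edges open with
probability $1-p$.
Consequently $p_c\le 0.36672$.
\end{theorem}

At the end of~\cite{Gacs04} it is suggested that, for unequal densities,
smallness of the ratio $p_0/(1-p_1)$ should be enough for compatibility.
In fact no fixed bound on this ratio is enough, and the next theorem gives
the correct order.
Logarithms are natural.

\begin{theorem}\label{t.unequal}
Let $p^*(\eps)=\sup\{p_0:\theta(p_0,1-\eps)>0\}$.
As $\eps\to0$,
\[
  \Bigl(\frac18-o(1)\Bigr)\frac{\eps}{\log(1/\eps)}
  \le p^*(\eps)\le
  \bigl(1+o(1)\bigr)\frac{\eps}{\log(1/\eps)} .
\]
\end{theorem}

\subsection{A percolation}

We use the graph of~\cite{Gacs04}, with some redundant diagonals added.
Its vertex set is $\ZZ_+^2$, and from $(x,y)$ there is an edge
\begin{itemize}
\item to $(x+1,y)$ if $X(x)=0$,
\item to $(x,y+1)$ if $Y(y)=0$,
\item to $(x+1,y+1)$ unless $X(x)=Y(y)=1$.
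\end{itemize}
The first two kinds of edge delete a 0, and the third puts two letters into
the same position.
So a path can pass a 1 of either sequence only by a diagonal step that uses
a 0 of the other.
The point $(x,y)$ lies in \df{column} $x$ and \df{row} $y$.
We write $u\leadsto v$ if there is a directed path from $u$ to $v$, and call
$C(u)=\{v:u\leadsto v\}$ the \df{cluster} of $u$.

Discarding a null event, we assume that every finite word occurs infinitely
often in both sequences.
Then a cluster that is bounded in one coordinate is finite, and $X,Y$ are
compatible exactly when the cluster of the origin is infinite.

Let $\cR$ be the set of points reachable from some point of column 0, and
let
\[
  T(n)=\min\{y:(n,y)\in\cR\}.
\]
This is the height needed to cross a strip of width $n$.
Its mean is finite, since a run of $n$ zeros in $Y$ provides a crossing.
These means determine the threshold.

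\begin{theorem}\label{t.criterion}
For equal densities,
$p_c=\sup\{p:\Ex T(n)\le n\text{ for all }n\}$.
For every $p>p_c$, the probability that the cluster of the origin leaves
$[0,n)^2$ is exponentially small in $n$.
\end{theorem}

\section{Outline of the proof}

\subsection{An estimate that improves itself}

The obstacles in this percolation are the \df{walls} of~\cite{Gacs04}:
stretches of one sequence, such as long runs of 1's, that can be passed only
at rare positions of the other.
Earlier proofs treat them scale by scale.
We measure all walls of a sequence by a single number $M$, the mean of the
reciprocal of the conditional probability of getting through.
Let $\delta$ be the probability that the origin is blocked within a given
range.
There are three steps.

\begin{enumerate}[\upshape 1.]
\item Bound $M$ in terms of $\delta$.
The reason for such a bound is that a strong wall can be cut into many
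weak ones, and these occur independently.

\item Bound $\delta$ in terms of $M$.
A blocked point delays the crossing of a long strip, in the horizontal or
in the vertical direction, and the mean total delay is controlled by $M$.

\item Observe that together the two bounds exclude the value $\delta=1/8$.
Since $\delta$ depends continuously on $p$, it has to stay below this value.
\end{enumerate}

\subsection{The two inequalities}\label{ss.two}

Suppose that $u=(x,y)$ has a finite cluster.
The \df{box} of $u$ is the smallest rectangle $[x,x']\times[y,y']$
containing $C(u)$.
The cluster meets each of its rows and columns, and $X(x')=Y(y')=1$.
The event that $u$ has this box depends only on the words
$X(x)\dots X(x')$ and $Y(y)\dots Y(y')$.
Let $m_0$ and $n_0$ be the numbers of 1's and of 0's in the first word, and
let $m_1$ and $n_1$ be the numbers of 1's and of 0's in the second.
Note that
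\begin{equation}\label{e.single}
  m_0=1\quad\text{implies}\quad n_1=0,
\end{equation}
since in a row carrying a 0 we could move right to column $x'$ and then
leave the box diagonally.

Fix an integer $N\ge1$.
A point is \df{doomed} if its cluster is finite and its box has $m_0\le N$.
This notion has the following properties, in which $X$ and $Y$ play the same
role.
\begin{enumerate}[\upshape (D1)]
\item Whether a point with a finite cluster is doomed is decided by the two
words of its box.
\item Every point reachable from a doomed point is doomed.
\end{enumerate}
Let $D$ be the event that the origin is doomed, and put
\[
  \delta=\Prob(D),\quad
  h_0(X)=1-\Prob(D\mid X),\quad h_1(Y)=1-\Prob(D\mid Y),\quad
  M_d=\Ex\frac1{h_d}.
\]

\begin{lemma}[Walls]\label{l.walls}
Let $d\in\{0,1\}$ and $L=1+1/q_{1-d}$.
If $L\delta<1$ then
\begin{equation}\label{e.walls}
  M_d\le\frac{1-\delta}{1-L\delta}.
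\end{equation}
\end{lemma}

\begin{lemma}[Main]\label{l.main}
If $M_0$ and $M_1$ are finite then for every real $K>1$,
\begin{equation}\label{e.main}
  \delta\le Kr_0r_1M_0+\frac{M_1-1-\delta}{K-1}
     -(K-1)(1-\delta)\,r_0p_1(1+q_0^2p_1q_1).
\end{equation}
\end{lemma}

Neither inequality mentions $N$.
We need $N$ to be finite for the sake of the next lemma.

\begin{lemma}\label{l.cont}
For fixed $N$, the probability $\delta$ is a continuous function of
$(p_0,p_1)\in(0,1)^2$, and $\delta\le Np_0r_1$.
As $N\to\infty$ it tends to $1-\theta(p_0,p_1)$.
\end{lemma}
\begin{proof}
The event $D$ is a countable union of events that depend on finitely many
letters.
So is its complement, which says that a path from the origin passes the
$N$th 1 of $X$.
Hence $\delta$ and $1-\delta$ are both lower semicontinuous.

Suppose that for each $k\le N$, the (possibly empty) run of 0's just before
the $k$th 1 of $X$ is at least as long as the run of 1's just before the
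$k$th 0 of $Y$.
Then a path passes the $k$th 1 of $X$ at the $k$th 0 of $Y$ for all
$k\le N$.
For each $k$ the supposition fails with probability
$\sum_{a\ge0}p_0q_0^ap_1^{a+1}\le p_0r_1$.

Finally, as $N$ grows, $D$ increases to the event that the cluster of the
origin is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose that $\delta=1/8$ for some $N$ and some $p\le1/6$.
Then $1+1/q\le 11/5$, so Lemma~\ref{l.walls} gives $M_0,M_1\le 35/29$.
Also $r^2\le1/25$, and
\[
  rp(1+pq^3)=r^2\bigl(1-p(1-q^4)\bigr)\ge 0.9\,r^2 .
\]
Lemma~\ref{l.main} with $K=3$ now gives
\[
  \frac18\le\frac1{25}\Bigl(\frac{105}{29}-\frac74\cdot0.9\Bigr)
     +\frac12\Bigl(\frac{35}{29}-\frac98\Bigr)<0.082+0.041=0.123,
\]
which is false.
By Lemma~\ref{l.cont}, $\delta$ is continuous in $p$ and tends to 0 with
$p$.
Therefore $\delta<1/8$ for all $p\le1/6$ and all $N$.
Let $N\to\infty$.
\end{proof}

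\subsection{The rest of the paper}

Section~\ref{s.walls} proves Lemma~\ref{l.walls}.
Section~\ref{s.front} studies the crossing of a strip, and
Section~\ref{s.main} uses this to prove Lemma~\ref{l.main}, which completes
the proof of the main theorem.
Theorems~\ref{t.upper} and~\ref{t.criterion} are proved in
Section~\ref{s.threshold}, and Theorem~\ref{t.unequal} in
Section~\ref{s.unequal}.
Section~\ref{s.related} names the sources of the methods.

In Sections~\ref{s.walls} and~\ref{s.front} and in Lemma~\ref{l.steep} we
use no properties of doomed points other than (D1) and (D2).
These results therefore remain true when $X$ and $Y$ are interchanged.

\section{Walls}\label{s.walls}

Let $x_k$ be the column immediately after the $k$th 1 of $X$, with $x_0=0$.
Let $D_k$ be the event that the origin is doomed and its box has $m_0\le k$,
and put
\[
  g_k=1-\Prob(D_k\mid X).
\]
By (D1), $g_k$ depends only on the letters of $X$ before position $x_k$.
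We have $g_0=1$, and $g_k$ decreases to $h_0$.
Let $g_l^{(k)}$ be the function $g_l$ evaluated on
$(X(x_k),X(x_k+1),\dotsc)$.
It is distributed like $g_l$ and is independent of $(g_{k-1},g_k)$.

\begin{lemma}\label{l.restart}
For $1\le k\le l$ we have $g_k\ge q_1g_{k-1}$ and $g_l\ge g_k\,g_l^{(k)}$.
\end{lemma}
\begin{proof}
Fix $X$.
Let $E_k$ be the event that the cluster of the origin meets column $x_k$.
It is disjoint from $D_k$, so its probability is at most $g_k$.
On $E_k$ let $u_k$ be the lowest point of the cluster in that column.
The event $u_k=(x_k,y)$ depends only on $Y(0),\dots,Y(y-1)$.
So given $E_k$, the letters of $Y$ from the row of $u_k$ onward have their
original distribution.

On $D_k\setminus D_{k-1}$ the event $E_{k-1}$ holds, and the row of
$u_{k-1}$ carries a 1, since otherwise we could move right in that row and
pass the $k$th 1 of $X$.
Hence $g_{k-1}-g_k\le p_1g_{k-1}$.

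On $D_l\setminus D_k$ the event $E_k$ holds, and by (D2) the point $u_k$ is
doomed, with $m_0\le l$.
Hence $g_k-g_l\le g_k(1-g_l^{(k)})$.
\end{proof}

\begin{lemma}\label{l.moment}
Let $L$ be any number such that $L\delta<1$ and
\begin{equation}\label{e.L}
  \Ex\frac{g_{k-1}^2-g_k^2}{g_k}\le L\,\Ex(g_{k-1}-g_k)
  \qquad\text{for all }k\ge1 .
\end{equation}
Then~\eqref{e.walls} holds with this $L$ and $d=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l.restart}, the mean $\mu_l=\Ex(1/g_l)$ is at most $q_1^{-l}$,
and
\[
  \frac1{g_l}-g_l=\sum_{k=1}^l\frac{g_{k-1}^2-g_k^2}{g_l}
  \le\sum_{k=1}^l\frac{g_{k-1}^2-g_k^2}{g_k}\cdot\frac1{g_l^{(k)}} .
\]
The two factors of each term are independent.
Taking expectations, with $\delta_l=\Prob(D_l)$, we get
$\mu_l-(1-\delta_l)\le L\delta_l\mu_l$.
Since $\mu_l$ is finite, $\mu_l\le(1-\delta_l)/(1-L\delta_l)$.
Let $l\to\infty$ and use monotone convergence.
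\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.walls}]
By Lemma~\ref{l.restart} we have $(g_{k-1}+g_k)/g_k\le1+1/q_1$,
so~\eqref{e.L} holds with $L=1+1/q_1$.
This is the case $d=0$.
For $d=1$, interchange $X$ and $Y$.
\end{proof}

\section{The front}\label{s.front}

\subsection{Entry points}

The \df{front} in row $y$ is
\[
  Z(y)=\max\{x:(x,y)\in\cR\}.
\]
It is finite, it is determined by $X$ and $Y(0),\dots,Y(y-1)$, and
$X(Z(y))=1$.
As $y$ grows, the front can move backward as well as forward.

The \df{entry point} of column $x$ is $z_x=(x,T(x))$; thus $z_0$ is the
origin.
The event $T(x)=y$ depends only on $X(0),\dots,X(x-1)$ and
$Y(0),\dots,Y(y-1)$.
Therefore entry points are \df{fresh}: the pair of sequences read from $z_x$
onward is distributed like $(X,Y)$, and is independent of the pair of words
preceding $z_x$.

Call a point $u\in\cR$ of row $y$ \df{leading} if $u\leadsto(Z(y),y)$.
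Every entry point $z_x$ is leading.
Indeed, a path from column 0 to the front in row $T(x)$ must visit column
$x$, and can do so only at $z_x$.

\begin{lemma}\label{l.leading}
If $u$ is leading and $C(u)$ meets row $t$, then $u\leadsto(Z(t),t)$.
\end{lemma}
\begin{proof}
Let $y$ be the row of $u$.
Take a path $P$ from $u$ to row $t$, and a path $P'$ from column 0 to
$(Z(t),t)$.
Suppose that $P'$ avoids $C(u)$.
In each row that both paths visit, they then occupy disjoint intervals.

In the lowest such row, $P'$ is to the left of $P$.
If $P'$ starts above row $y$, this is because it starts in column 0.
Otherwise it is because all points of row $y$ from $u$ to the front belong
to $C(u)$.
A step to the next row moves at most one unit to the right, so $P'$ stays to
the left of $P$ in all later rows.
In row $t$ this contradicts the definition of $Z(t)$.
\end{proof}

\begin{lemma}\label{l.nest}
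Suppose that $z_x$ has the box $[x,x']\times[y,y']$.
\begin{enumerate}[\upshape (a)]
\item For $y\le t\le y'$ we have $z_x\leadsto(Z(t),t)$.
\item For $x\le s\le x'$ we have $z_x\leadsto z_s$.
\item We have $T(x'+1)>y'$.
\end{enumerate}
Hence the boxes of two entry points are either nested, or have no row and no
column in common.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{l.leading}.
In (b), the cluster meets column $s$, so $y\le T(s)\le y'$.
By (a) there is a path from $z_x$ to the front in row $T(s)$, and it visits
column $s$ at $z_s$.
For (c), note that $Z(t)<x$ for $t<y$, while $Z(t)\le x'$ for $y\le t\le y'$
by (a).
\end{proof}

\subsection{Trials}

We say that there is a \df{trial} at column $i$ in row $y$ if $Z(y)=i$ and
$Y(y)=0$.
The trial \df{fails} if the point $(i+1,y+1)$ is doomed, and \df{succeeds}
otherwise.
This point belongs to $\cR$.
It is leading, since a path from column 0 to the front in row $y+1$ enters
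that row in a column at most $i+1$.

Let $A(i,y)$ be the event that $Z(y)=i$ and that all trials at $i$ in rows
below $y$ have failed.
Among the rows $y$ for which $A(i,y)$ holds, let $V_i$ be the number of those
with $Y(y)=1$, and $F_i$ the number of those with a failing trial.
If $X(i)=0$ then $V_i=F_i=0$.

\begin{lemma}\label{l.trials}
If $M_0<\infty$ then for every column $i$,
\[
  \Ex V_i\le p_0r_1M_0,\qquad \Ex(F_i-1)^+\le p_0(M_0-1-\delta).
\]
\end{lemma}
\begin{proof}
Fix $X$ with $X(i)=1$, and let $h=h_0(X(i+1),X(i+2),\dotsc)$.
Until the last paragraph of the proof, probabilities are conditional on $X$.

Suppose that $Z(y)=i$ and that there was a trial at $i$ in a row $t<y$.
The cluster of $(i+1,t+1)$ cannot meet row $y$, for then
Lemma~\ref{l.leading} would give $Z(y)>i$.
So by (D1) the outcome of that trial is decided by rows below $y$.
This shows that $A(i,y)$ depends only on $Y(0),\dots,Y(y-1)$.
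Given $A(i,y)$, row $y$ therefore has a 1, a failing trial or a successful
trial with respective probabilities
\[
  p_1,\qquad q_1(1-h),\qquad q_1h .
\]
At most one row $y$ satisfies $A(i,y)$ and has a successful trial.
Hence $q_1h\sum_y\Prob(A(i,y))\le1$, and the mean of $V_i$ is at most
$r_1/h$.

Let $A'(i,y)$ be the event $A(i,y)$ with the added requirement that there was
an earlier trial at $i$.
If $A'(i,y)$ holds for some $y$ then the first trial at $i$ fails, which has
probability at most $1-h$.
So the same reasoning gives $q_1h\sum_y\Prob(A'(i,y))\le1-h$.
Since $(F_i-1)^+$ counts the rows with $A'(i,y)$ and a failing trial, its
mean is at most $(1-h)^2/h$.

Now average over $X$.
The variable $h$ is independent of $X(i)$, with $\Ex(1/h)=M_0$ and
$\Ex h=1-\delta$.
\end{proof}

\begin{lemma}\label{l.charge}
If $z_x$ is doomed, with box $[x,x']\times[y,y']$, then
\[
  m_1\le\sum_{i=x}^{x'}V_i,\qquad
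  n_1-(m_0-1)\le\sum_{i=x}^{x'}(F_i-1)^+ .
\]
\end{lemma}
\begin{proof}
Let $y\le t\le y'$ and $i=Z(t)$.
Then $x\le i\le x'$ by Lemma~\ref{l.nest}(a).
Consider a trial at $i$ in a row $t'\le t$.
We have $t'\ge T(i)\ge y$, so $z_x\leadsto(i,t')\leadsto(i+1,t'+1)$.
Thus the trial fails by (D2), and $i<x'$.

It follows that $A(i,t)$ holds.
If $Y(t)=1$ then row $t$ is counted in $V_i$.
If $Y(t)=0$ then it is counted in $F_i$, and $i$ is one of the $m_0-1$
columns of $[x,x')$ that carry a 1.
\end{proof}

\section{Proof of Lemma~\protect\ref{l.main}}\label{s.main}

Fix $K>1$.
Call a doomed point \df{narrow} if its box has $n_0\le K(m_1-1)$, and
\df{steep} if its box has $n_1>K(m_0-1)$.
We will prove the following bounds, assuming $M_0<\infty$.

\begin{lemma}\label{l.steep}
The origin is steep with probability at most $(M_0-1-\delta)/(K-1)$.
\end{lemma}

\begin{lemma}\label{l.narrow}
The origin is narrow with probability at most
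\[
  Kr_0r_1M_0-(K-1)(1-\delta)\,r_0p_1(1+q_0^2p_1q_1).
\]
\end{lemma}

With $X$ and $Y$ interchanged, Lemma~\ref{l.steep} says that the origin is
doomed but not narrow with probability at most $(M_1-1-\delta)/(K-1)$.
Adding the bound of Lemma~\ref{l.narrow} gives~\eqref{e.main}.

Both proofs use the same covering.
Fix integers $l,w\ge2$.
Call a column $x\in[1,l]$ \df{marked} if $z_x$ is of the kind under
consideration (steep, or narrow) and its box has at most $w$ columns.
By freshness, this event is independent of $X(x-1)$, and its probability
$\sigma_w$ does not depend on $x$.
As $w\to\infty$, the number $\sigma_w$ tends to the probability that we want
to bound.

Let $\cQ$ consist of the maximal ones among the boxes of the points $z_x$
with $x$ marked.
By Lemma~\ref{l.nest}, the boxes in $\cQ$ occupy disjoint intervals of
columns.
These intervals lie in $[1,l+w]$ and cover all marked columns.

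\begin{proof}[Proof of Lemma~\ref{l.steep}]
We count the marked columns $x$ with $X(x-1)=1$.
Their expected number is $lp_0\sigma_w$.
A box in $\cQ$ has $m_0\ge2$ by~\eqref{e.single}.
Since its last column carries a 1, it has at most $m_0$ columns $x$ with
$X(x-1)=1$.
The last of these is not marked: by Lemma~\ref{l.nest}(b) the box of its
entry point contains just one 1 of $X$, so~\eqref{e.single} applies.
Thus the box contributes at most $m_0-1$ to the count.
By steepness and Lemma~\ref{l.charge},
\[
  (K-1)(m_0-1)\le n_1-(m_0-1)\le\sum_i(F_i-1)^+,
\]
where $i$ runs over the columns of the box.
Summing over $\cQ$ and using Lemma~\ref{l.trials}, we get
\[
  (K-1)\,lp_0\sigma_w\le(l+w)\,p_0(M_0-1-\delta).
\]
Divide by $l$, and let first $l$ and then $w$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.narrow}]
This time we count the marked columns $x$ with $X(x-1)=0$.
Their expected number is $lq_0\sigma_w$, and a box in $\cQ$ contains at most
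$n_0+1$ of them.
Define the \df{slack} of a box $Q\in\cQ$ by $s(Q)=Km_1-(n_0+1)$.
Narrowness says that $s(Q)\ge K-1$.
By Lemmas~\ref{l.charge} and~\ref{l.trials},
\begin{equation}\label{e.slack}
  lq_0\sigma_w\le K(l+w)\,p_0r_1M_0-\Ex\sum_{Q\in\cQ}s(Q).
\end{equation}
To bound the last sum from below we exhibit some members of $\cQ$.
Note that if $z_x$ is not doomed then column $x$ belongs to no box of $\cQ$,
by Lemma~\ref{l.nest}(b) and (D2).

For $2\le x\le l$, let $B_x$ be the event that $X(x)=Y(T(x))=1$ and
$z_{x+1}$ is not doomed.
On $B_x$ the box of $z_x$ is a single point, so $x$ is marked, and $x$ is the
last column of a box of $\cQ$.
When $X(x)=1$ we have $T(x+1)>T(x)$, so the two prescribed letters precede
$z_{x+1}$.
By freshness of $z_x$ and $z_{x+1}$,
\[
  \Prob(B_x)=p_0p_1(1-\delta).
\]

Let $B'_x$ be the event that the sequences read from $z_{x-2}$ begin with
$\mathtt{001}$ in $X$ and $\mathtt{110}$ in $Y$, and that $z_{x+1}$ is not
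doomed.
Put $y=T(x-2)$.
The prescribed letters force $T(x-1)=T(x)=y$, so $B'_x\subset B_x$.
They also force $T(x+1)=y+3$: the 1 in column $x$ cannot be passed before row
$y+2$, and three diagonal steps lead from $z_{x-2}$ to $(x+1,y+3)$.
Hence
\[
  \Prob(B'_x)=q_0^2p_0\,p_1^2q_1(1-\delta).
\]
On $B'_x$ the point $z_{x-2}$ is not doomed, since $z_{x-2}\leadsto z_{x+1}$.
The box of $z_{x-1}$ has the words $\mathtt{01}$ and $\mathtt{11}$, so $x-1$
is marked.
Columns $x-2$ and $x+1$ belong to no box of $\cQ$, so this box is itself in
$\cQ$.
Its slack is $2(K-1)$.

Different values of $x$ give different boxes.
Therefore
\[
  \Ex\sum_{Q\in\cQ}s(Q)\ge(K-1)(l-1)(1-\delta)\,p_0p_1(1+q_0^2p_1q_1).
\]
Substitute this into~\eqref{e.slack}, divide by $lq_0$, and let first $l$ and
then $w$ tend to infinity.
\end{proof}

\section{The threshold}\label{s.threshold}

\subsection{Comparison with independent percolation}

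Write
\begin{equation}\label{e.runs}
  X=0^{a_0}1\,0^{a_1}1\dotsb,\qquad Y=0^{b_0}1\,0^{b_1}1\dotsb .
\end{equation}
The exponents are independent, with $\Prob\{a_i\ge s\}=q_0^s$ and
$\Prob\{b_j\ge s\}=q_1^s$.

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Follow an infinite path from the origin.
Record a step to the right whenever it passes a 1 of $X$, and a step up
whenever it passes a 1 of $Y$.
This gives an infinite oriented path in the square lattice.
Every 1 is passed together with a 0 of the other sequence.
So the lattice path makes at most $a_i$ steps along the $i$th vertical line,
and at most $b_j$ steps along the $j$th horizontal line.
For every $l$, then, $\theta(p)$ is at most the probability that some lattice
path of $l$ steps from the origin obeys all these constraints.

Finitely many lines are involved.
One line at a time, replace its constraint by the following one: each edge of
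the line is open with probability $q$, independently of everything else, and
the path may use only open edges.
Such a replacement does not decrease the probability.
Indeed, condition on all other lines, and consider the paths that obey their
constraints.
If there are any, let $s$ be the least number of steps that one of them makes
along our line.
The conditional probability is $q^s$ before the replacement, and at least
$q^s$ after it.

In the end we have independent oriented bond percolation, and we let
$l\to\infty$.
Belitsky and Ritchie~\cite{BelitskyRitchie} proved that the critical
probability of that model is at least $0.63328$, whence $p_c\le0.36672$.
\end{proof}

\subsection{The slope of a crossing}

For arbitrary $p_0,p_1$ let
\[
  \gamma=\sup_{n\ge1}\Ex T(n)/n\in(0,\infty].
\]

\begin{lemma}\label{l.slope}
Almost surely $T(n)/n\to\gamma$.
For $\lambda<\gamma$, the probability that $T(n)\le\lambda n$ is
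exponentially small in $n$.
\end{lemma}
\begin{proof}
Let $T_x(n)$ be the value of $T(n)$ for the sequences read from $z_x$.
A path from column 0 cannot visit column $x$ below $z_x$, so
\begin{equation}\label{e.super}
  T(x+n)\ge T(x)+T_x(n).
\end{equation}
In particular $T_x(n)$ is determined by the letters preceding $z_{x+n}$.
By freshness, $T_0(k),T_k(k),T_{2k}(k),\dotsc$ are independent copies of the
nonnegative variable $T(k)$, and $T(n)$ is at least the sum of the first
$\lfloor n/k\rfloor$ of them.
Choose $k$ with $\Ex T(k)>\lambda k$.
Chernoff's bound gives the second assertion, and with it
$\liminf T(n)/n\ge\gamma$.

Let $\ell=\limsup T(n)/n$.
Deleting the first letter of $X$ cannot increase $\ell$, and deleting the
first letter of $Y$ cannot decrease it.
Both operations preserve its distribution.
So $\ell$ is almost surely invariant under both, and by ergodicity it is a
constant.

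Suppose that $0<\lambda<\ell$, and let $\eta>0$.
Call column $x$ good if $T_x(n)\ge\lambda n$ for some $n\in[1,w]$, where $w$
is so large that this has probability at least $1-\eta$.
Starting in column 0, jump from a good column $x$ to the corresponding $x+n$,
and from any other column $x$ to $x+1$, until column $l$ is reached or
passed.
By~\eqref{e.super}, $T(l+w)$ is at least $\lambda$ times the number of good
columns in $[0,l)$.
Taking expectations, $\gamma(l+w)\ge\lambda(1-\eta)l$.
Since $l$, $\eta$ and $\lambda$ were arbitrary, $\gamma\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
Let $p_0=p_1=p$, and let $T'$ be defined like $T$ with $X$ and $Y$
interchanged.

Suppose first that $\gamma>1$.
If the cluster of the origin leaves $[0,n)^2$ then $T(n)\le n$ or
$T'(n)\le n$.
By Lemma~\ref{l.slope} this has exponentially small probability, and in
particular $\theta(p)=0$.

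Suppose next that $\gamma<1$.
By Lemma~\ref{l.slope} there is a $b\ge1$ such that, with positive
probability, $T(n)<n$ and $T'(n)<n$ for all $n>b$.
Put $b$ zeros in front of each sequence of such a pair.
Now the first $b$ columns can be crossed at height 0.
Column $b+n$ is reached at height at most $n$ if $n\le b$, and at height at
most $b+T(n)$ in any case.
So with positive probability, $T(n)<n$ and $T'(n)<n$ for all $n\ge1$.
On this event the origin cannot have a box $[0,x']\times[0,y']$, because
Lemma~\ref{l.nest}(c) and its mirror image would give both $y'<x'$ and
$x'<y'$.
Hence $\theta(p)>0$.

It remains to show that $\gamma(p)/p$ is nondecreasing, for then $\gamma<1$
below the supremum in the theorem, while $\gamma>1$ above it by definition.
Let $p'<p$.
Form a sequence of density $p'$ by writing, independently at each step, the
next letter of $X$ with probability $p'/p$ and an extra 0 otherwise.
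Lower the density of $Y$ to $p'$ by turning 1's into 0's at random.
If $J$ of the first $n$ letters of the new sequence come from $X$, then these
$n$ columns can be crossed at height at most $T(J)$.
Since $\Ex T(J)\le\gamma(p)\,np'/p$, we get $\gamma(p')\le\gamma(p)\,p'/p$.
\end{proof}

\section{Unequal densities}\label{s.unequal}

In this section $q_1=\eps$ and $\Lambda=\log(1/\eps)$.

\subsection{The upper bound}

\begin{lemma}\label{l.block}
If $r_0r_1\log(1/p_0)>1$ then $\theta(p_0,p_1)=0$.
\end{lemma}
\begin{proof}
Fix $X$, and recall~\eqref{e.runs}.
A path from column 0 to column $x_{k+1}$ passes the first $k+1$ ones of $X$
in rows $y_0<\dots<y_k$.
These rows carry 0's, and there are at most $a_j$ ones of $Y$ between
$y_{j-1}$ and $y_j$.
The expected number of 0's of $Y$ before its $(a+1)$st 1 is $(a+1)/r_1$.
So for a given $y_0$, the expected number of such sequences of rows is at
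most $\mu=\prod_{j=1}^k\bigl((a_j+1)/r_1\bigr)$.
Since $y_0<T(x_{k+1})$, we get $\Prob\{T(x_{k+1})\le t\mid X\}\le t\mu$ for
all $t\ge0$.
Integrating,
\[
  \Ex(T(x_{k+1})\mid X)\ge\frac1{2\mu}
   =\frac12\prod_{j=1}^k\frac{r_1}{a_j+1}.
\]
We have $\sum_{a\ge0}p_0q_0^a\,r_1/(a+1)=r_0r_1\log(1/p_0)>1$.
Choose $c$ such that the sum $\rho$ of the terms with $a<c$ exceeds 1.
On the event that $a_0=0$ and $a_1,\dots,a_k<c$, we have $x_{k+1}\le ck+1$.
Hence $\Ex T(ck+1)\ge p_0\rho^k/2$, and $\gamma=\infty$.
By Lemma~\ref{l.slope}, almost surely $T(n)/n\to\infty$.

A path from the origin arrives in column $n$ having passed at most $n$ ones
of $Y$.
So if the cluster of the origin is infinite, $T(n)$ is at most the position
of the $(n+1)$st 1 of $Y$, which is almost surely $O(n)$.
\end{proof}

For $p_0=\kappa\eps/\Lambda$, the quantity $r_0r_1\log(1/p_0)$ tends to
$\kappa$ as $\eps\to0$.
This proves the upper bound of Theorem~\ref{t.unequal}.

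\subsection{The lower bound}

The constant $1+1/\eps$ of Lemma~\ref{l.walls} is too large for our purpose.
Averaging over the distance between consecutive 1's of $X$ reduces it to a
logarithm.

\begin{lemma}\label{l.log}
Suppose that $\Lambda\ge4$ and $p_0\le\eps/\Lambda$, and let
$\eta=\Lambda^{-1/2}$.
Then~\eqref{e.L} holds with
\[
  L=1+\frac1\eta+\frac{2(1+\Lambda)}{(1-\eta)^3}=(2+o(1))\Lambda .
\]
\end{lemma}
\begin{proof}
For $k>N$ both sides of~\eqref{e.L} vanish, so let $k\le N$.
Then $g_k$ is the probability, given $X$, of reaching column $x_k$ from the
origin.
Fix the letters of $X$ before $x_{k-1}$.
The number $a=a_{k-1}$ of 0's that follow has the distribution $p_0q_0^a$.
Write $g_k=g_{k-1}H(a)$.
It is enough to prove
\begin{equation}\label{e.H}
  \Ex(1/H-H)\le L\,\Ex(1-H),
\end{equation}
where the expectation is over $a$.

Let $S$ be the set of rows in which paths from the origin enter column
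$x_{k-1}$; for $k=1$ let $S=\{0\}$.
Call a row $y$ usable if one of $Y(y),\dots,Y(y+a)$ is 0.
This has probability $f(a)=1-p_1^{a+1}$.
Column $x_k$ is reached exactly when $S$ contains a usable row, so $H$ is
nondecreasing.
For $k>1$ every $y\in S$ has $Y(y-1)=0$.
Therefore the event that $y\in S$ and no lower row of $S$ is usable depends
only on $Y(0),\dots,Y(y-1)$, and
\[
  g_k=f(a)\sum_y\Prob\{y\in S\text{ and no lower row of $S$ is usable}\}.
\]
The sum is nonincreasing in $a$, and it is at least
$\Prob\{S\ne\emptyset\}=g_{k-1}$.
Also $f(a)/(a+1)$ is nonincreasing.
We conclude that $H\ge f$, and that $H(a)/(a+1)$ is nonincreasing.

The values $a$ with $H(a)>\eta$ contribute at most $(1+1/\eta)\Ex(1-H)$ to
the left side of~\eqref{e.H}.
Now let $H(a)\le\eta$.
Then $1-e^{-(a+1)\eps}\le f(a)\le1/2$, which gives $a+1\le1/\eps$ and
$f(a)\ge(a+1)\eps/2$.
So $s=(a+1)/H(a)$ lies between $1/\eta$ and $2/\eps$.
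We have $H(b)\le\eta$ for $b\le a$, and $H(b)\le(b+1)/s$ for $b>a$.
Using $q_0^{2/\eps}\ge1-2/\Lambda\ge1-\eta$, we obtain
\[
  \Ex(1-H)\ge p_0(1-\eta)^2\sum_{1\le j\le s}\Bigl(1-\frac js\Bigr)
  \ge p_0(1-\eta)^2\,\frac{s-1}2\ge p_0(1-\eta)^3\,\frac s2 .
\]
The contribution of this $a$ to the left side of~\eqref{e.H} is thus at most
\[
  \frac{p_0}{H(a)}=\frac{p_0s}{a+1}\le\frac{2\,\Ex(1-H)}{(1-\eta)^3(a+1)} .
\]
The sum of $1/(a+1)$ over $a+1\le1/\eps$ is at most $1+\Lambda$,
and~\eqref{e.H} follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.unequal}]
Fix $0<\kappa<1/8$ and $K>1$ with $K\kappa<1/8$, and take $L$ from
Lemma~\ref{l.log}.
Suppose that $\delta=1/(2L)$ for some $N$ and some
$p_0\le\kappa\eps/\Lambda$.
Then $M_0\le2$ by Lemmas~\ref{l.log} and~\ref{l.moment}.
Since $1+1/q_0=2+r_0$, Lemma~\ref{l.walls} gives
\[
  M_1-1-\delta\le\frac{r_0\delta+(2+r_0)\delta^2}{1-(2+r_0)\delta}
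  =o(1/\Lambda).
\]
Here and below the error terms refer to $\eps\to0$, and are uniform in $N$
and $p_0$.
Lemma~\ref{l.main}, without its last term, yields
\[
  \frac{1+o(1)}{4\Lambda}=\delta\le\frac{2K\kappa+o(1)}{\Lambda},
\]
which is false for small $\eps$.
For such $\eps$, Lemma~\ref{l.cont} implies $\delta<1/(2L)$ for all $N$ and
all $p_0\le\kappa\eps/\Lambda$.
Hence $\theta(p_0,1-\eps)\ge1-1/(2L)>0$ for these $p_0$.
\end{proof}

\section{Related problems and methods}\label{s.related}

Compatibility is one of three clairvoyant problems surveyed by
Grimmett~\cite{Grimmett}.
The other two are the scheduling of random walks, solved for large complete
graphs in~\cite{Gacs11} and~\cite{BSS}, and the Lipschitz embedding of one
random sequence into another, solved for large Lipschitz constants
in~\cite{BasuSly}.
Kesten, de Lima, Sidoravicius and Vares~\cite{KLSV} constructed deterministic
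sequences that are compatible with a random one.
All these proofs are multi-scale.

The idea of judging a wall only by the conditional probability of passing it
comes from Basu and Sly~\cite{BasuSly}, who estimate the tail of this
probability by induction on the scale.
Lemma~\ref{l.moment}, which replaces that induction, is a discrete relative
of Khas'minskii's lemma~\cite{Khas}.
Following the extreme reachable point, and locating a threshold by its speed,
are standard in oriented percolation; see Durrett~\cite{Durrett}.
The coverings in Section~\ref{s.main} and Lemma~\ref{l.slope} are of the kind
used to prove ergodic theorems, as in Steele~\cite{Steele}.
The argument by a forbidden value is familiar from the lace
expansion~\cite{Slade}.
The line-by-line replacement in the proof of Theorem~\ref{t.upper} follows
the pattern of McDiarmid's comparisons~\cite{McDiarmid}.

\section{Conclusions}

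The threshold $p_c$ is now known within a factor of about $2.2$.
Theorem~\ref{t.criterion} describes it exactly, but we have not found its
numerical value, and we do not know whether $\theta(p_c)>0$.
Identifying more boxes in the proof of Lemma~\ref{l.narrow} would raise the
constant $1/6$ a little.
To get near $0.3$ seems to require information about the joint distribution
of the variables $V_i$ and $F_i$, of which we have used only the marginals.
It also remains open whether $p^*(\eps)\log(1/\eps)/\eps$ has a limit.

\end{document}
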